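# A systematic ε-expansion for depinning in the quenched Kardar-Parisi-Zhang class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quenched Kardar-Parisi-Zhang (qKPZ) class has so far had no controlled field theory. Near dimension $d=4$ the functional renormalization group (FRG) runs away, and the fixed point of Mukerjee and Wiese comes from a 1-loop truncation without a small parameter. We show that the non-linearity runs away only if it acts with the same sign in all four directions. Adding harmonic directions to an $n$-dimensional qKPZ interface, $n<4$, gives a fixed point of order $\varepsilon=4-d$, and the original model is recovered at $\varepsilon=4-n$. The massive 1-loop scheme is the first order of this expansion. We prove that its fixed point exists and is linearly stable, and find further fixed points for non-linearities of mixed sign. We then derive the 2-loop flow of the force correlator, the elasticity and the non-linearity. The exponent $\zeta_m$ equals $0.2852\,\varepsilon+0.0094\,\varepsilon^2$ for $n=1$, and $0.3002\,\varepsilon+0.0066\,\varepsilon^2$ for $n=2$.

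## I. Introduction

An elastic interface driven through a random medium depins in the quenched Edwards-Wilkinson (qEW) class if its equation of motion is invariant under tilting. Otherwise a term $\lambda(\nabla u)^2$ is generated, leading to the qKPZ class [1,2]. For qEW, the FRG provides an expansion in $\varepsilon=4-d$ [3,4].

No such expansion has been available for qKPZ. Following Stepanow [5], Le Doussal and Wiese [6] found that the ratio of non-linearity to elasticity is not renormalized at 1-loop order, so that the flow goes to strong coupling. Mukerjee and Wiese [7] obtained a fixed point by evaluating massive 1-loop diagrams in fixed dimension. As they stress, their scheme is uncontrolled, and in $d=3$ it needs an additional hypothesis. They left the 2-loop order open. To our knowledge theirs is still the most advanced analytical treatment; more recent determinations of the exponents are numerical [8].

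Our starting point is that the dimension plays two roles. It sets the degree of divergence of the diagrams, and it counts the directions in which the non-linearity acts. We separate the two by considering

$$
\eta\,\partial_t u=\sum_{i=1}^d\Big[c_i\,\partial_i^2u+\lambda_i(\partial_i u)^2\Big]+m^2(w-u)+F(x,u).\tag{1}
$$

If only $n$ of the $\lambda_i$ are non-zero, every diagram is analytic in $d$ at fixed $n$. At $d=n$ it is the diagram of the $n$-dimensional qKPZ equation, while near $d=4$ the theory turns out to be weakly coupled.

Related ideas are known for thermal noise. Hwa and Kardar [9] continued the number of linear directions in a driven diffusion equation. Wolf [10] found that KPZ terms of opposite sign keep the flow at weak coupling, and sectors of arbitrary dimension were studied in Refs. [11]. For quenched disorder, opposite signs were simulated by Jeong, Kahng and Kim [12]. The fixed points of Eq. (1) and its 2-loop flow are new.

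Section II defines the model and its exponents. In Section III we give the 1-loop flow (III A), construct its fixed points (III B), and establish their stability (III C). The 2-loop terms are stated in III D, solved in III E, and checked in III F. Sections IV and V discuss the results. The diagrams are computed in the appendix.

## II. Model and phenomenology

### A. Model and perturbation theory

The force $F$ is Gaussian and short-ranged, with $\overline{F(x,u)F(x',u')}=\delta^d(x-x')\Delta(u-u')$. We say that Eq. (1) has *signature* $(n_+,n_-)$ if $n_+$ of the $\lambda_i$ are positive, $n_-$ are negative, and the rest vanish.

In a direction with $\lambda_i=0$, the statistical tilt symmetry protects both $\lambda_i=0$ and $c_i$. The mass is not renormalized [7]. Power counting in $d=4$, invariance under shifts of $u$, and the reflections $x_i\to-x_i$ allow no marginal terms beyond those of Eq. (1).

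We use the standard perturbation theory for depinning [4]. The interface moves forward at velocity $0^+$, so time ordering fixes the sign of odd derivatives of $\Delta$ at the origin. We abbreviate

$$
\Delta_0:=\Delta(0),\qquad \sigma:=\Delta'(0^+),\qquad \Delta_0'':=\Delta''(0^+).
$$

### B. Scaling and anomalous exponents

As in Ref. [7], effective parameters are defined at zero momentum, and $u\sim m^{-\zeta_m}$. Set $\partial_\ell:=-m\partial_m$, $\psi_i:=\partial_\ell\ln c_i$ and $\psi_\eta:=\partial_\ell\ln\eta$. The roughness and dynamic exponents in direction $i$ are

$$
\zeta_i=\frac{\zeta_m}{1+\psi_i/2},\qquad z_i=\frac{2+\psi_\eta}{1+\psi_i/2}.\tag{2}
$$

Thus $\zeta_m$ is the roughness exponent along the harmonic directions. For isotropic qKPZ, the correlation-length and avalanche-size exponents are [2]

$$
\nu=\frac{\zeta_m/\zeta}{2-\zeta_m},\qquad \tau_{\rm av}=2-\frac{2}{d\,\zeta_m/\zeta+\zeta_m}.\tag{3}
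$$

The dimensionless couplings are $\tilde\lambda_i=m^{-\zeta_m}\lambda_i/c_i$ and $\tilde\Delta(u)=\varepsilon I_1m^{2\zeta_m}\Delta(um^{-\zeta_m})$, where $I_1=\int_k(\sum_ic_ik_i^2+m^2)^{-2}$. From now on we drop the tildes, and define

$$
T_k:=\sum_i\lambda_i^k,\qquad g:=\frac{T_1^2+2T_2}{12}.
$$

## III. Field theory

### A. Flow equations

The diagrams of the appendix yield

$$
\partial_\ell\Delta=\Big(\varepsilon-2\zeta_m-\tfrac12\sum_i\psi_i\Big)\Delta+\zeta_m u\Delta'-\tfrac12\big[(\Delta-\Delta_0)^2\big]''+g\Delta^2+\beta_\Delta,\tag{4}
$$

$$
\partial_\ell\ln\lambda_i=\zeta_m+\tfrac16\lambda_i(T_1-4\lambda_i)\Delta_0+\beta_i,\tag{5}
$$

$$
\psi_i=-\lambda_i\sigma-\tfrac13\lambda_i(T_1-\lambda_i)\Delta_0+\gamma_i.\tag{6}
$$

The 2-loop terms $\beta_\Delta$, $\beta_i$ and $\gamma_i$ are omitted until Section III D. At 1-loop order, $\psi_\eta=-T_1\sigma/4-\Delta_0''$.

For $n$ equal couplings, the coefficients are $n/4$, $(n-1)/3$, $(n-4)/6$ and $n(n+2)/12$. These are the coefficients of Ref. [7], with $d$ replaced by $n$. Here they are residues of poles at $d=4$, and hence independent of the regularization.

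Away from a fixed point $\zeta_m$ can be chosen freely. We take $\zeta_m(\ell)=\Delta_0$, write $\Delta=\zeta_m\,y(u)$, and set $\mathrm d\tau=\zeta_m\mathrm d\ell$ and $s:=-y'(0^+)$. The 1-loop flow becomes triangular:

$$
\partial_\tau\lambda_i=\lambda_i\big[1+\tfrac16\lambda_i(T_1-4\lambda_i)\big],\tag{7}
$$

$$
\partial_\tau y=\big[(1-y)y'\big]'+uy'+ay+gy^2,\qquad a=s^2-g,\tag{8}
$$

$$
\partial_\ell\zeta_m=\zeta_m(\varepsilon-D\zeta_m),\qquad D=2+a+\tfrac12T_1s-\tfrac16(T_1^2-T_2).\tag{9}
$$

The value of $a$ follows from $y(0)=1$. Equations (7) and (8) do not contain $\varepsilon$. A fixed point of these two equations with $D>0$ therefore has $\lambda_i=O(1)$ and $\Delta=O(\varepsilon)$. Each additional loop costs one factor of $\Delta$, so *the loop expansion is an expansion in* $\varepsilon$.

### B. Fixed points

#### 1. The non-linearity

Restricted to the non-zero couplings, Eq. (7) is a gradient flow:

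$$
\partial_\tau\lambda_i=\lambda_i^2\,\frac{\partial W}{\partial\lambda_i},\qquad W=\sum_i\ln|\lambda_i|+\frac{T_1^2-4T_2}{12}.
$$

Let $n_++n_-\le4$. Then $T_1^2\le4T_2$, and $W$ is strictly concave in each orthant. If moreover $n_\pm\le3$, then $T_1^2\le3T_2$, so $W\to-\infty$ at the boundary of the orthant and at infinity. The flow therefore converges to the unique maximum of $W$, where the couplings take the values

$$
\lambda_\pm=\pm\sqrt{\frac32\,\frac{4-n_\mp}{4-n_\pm}}.\tag{10}
$$

The only exceptions are the signatures $(4,0)$ and $(0,4)$, which contain the isotropic model of Ref. [6].

#### 2. The force correlator

*For each $g>0$, Eq. (8) has a stationary solution that is positive, decreasing, log-concave, and bounded by a Gaussian at large $u$. It satisfies*

$$
a=1-g\,\frac{\int_0^\infty y^2}{\int_0^\infty y},\qquad \frac{1-g}{2}\le a\le1-\frac g2.\tag{11}
$$

To prove this, we shoot from $u=0$. The origin is a regular singular point, and each $a>-g$ defines one analytic solution with $s=\sqrt{a+g}$. Set $f:=ay+gy^2$, $J:=-(1-y)y'$ and $V:=-y'/y$. Stationarity can be written in three ways:

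$$
J=uy+\int_0^u\big[(a-1)y+gy^2\big],\tag{12}
$$

$$
-\frac{\mathrm dJ}{\mathrm dy}=-u+\frac{(1-y)f}{J},\qquad-\frac{\mathrm du}{\mathrm dy}=\frac{1-y}{J},\tag{13}
$$

$$
(1-y)V'=(1-2y)V^2-uV+a+gy.\tag{14}
$$

Let $\mathcal S$ be the set of $a$ for which $y'<0$ up to and including a zero of $y$. This set is open. By Eq. (12) it contains all $a\ge1$. Multiplying Eq. (13) by $J$ and integrating gives $0<\int_0^1(1-y)f\,\mathrm dy$ on $\mathcal S$, that is $a>-g/2$.

Now take $a=\inf\mathcal S$. Since $a\notin\mathcal S$, the corresponding solution is positive and non-increasing for all $u$.

For $u>2s$, the right-hand side of Eq. (14) is negative at $V=u/2$, so $V$ cannot cross this line from below. For solutions in $\mathcal S$, $V$ diverges at the zero of $y$. Hence $V\ge u/2$ between $u=2s$ and that zero. The inequality survives the limit $a\downarrow\inf\mathcal S$, which gives the Gaussian bound. The equality in (11) is then Eq. (12) for $u\to\infty$.

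For log-concavity, set $h:=y(2V^2-g)-1$. Differentiating Eq. (14) gives $3V'(0)=h(0)$, and $(1-y)V''=Vh$ wherever $V'=0$. Suppose $V'<0$ on a maximal interval $(u_1,u_2)$, which is bounded since $V\to\infty$. Then $h(u_1)\le0\le h(u_2)$. The second inequality implies $2V^2>g$ throughout the interval. Thus $h$ decreases strictly there, a contradiction.

Finally, $V'(0)\ge0$ is the lower bound in (11). The upper bound follows from $\int y^k\,\mathrm du=\int_0^1y^{k-1}\mathrm dy/V$, because $1/V$ increases with $y$. This completes the proof.

#### 3. Exponents

Equations (6), (7) and (9) give

$$
\zeta_m=\varepsilon/D,\qquad\psi_\pm=(2+\lambda_\pm s-\lambda_\pm^2)\,\zeta_m.\tag{15}
$$

The bounds (11) suffice to fix the sign of $D$. It is positive for all signatures with $n_-\le n_+\le3$, and for $(0,1)$ and $(1,2)$. It is negative for $(0,2)$, $(0,3)$ and $(1,3)$, where this solution gives no fixed point below $d=4$. Table I lists some values.

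**Table I.** Fixed points at order $\varepsilon$.

| $(n_+,n_-)$ | $g$ | $a$ | $\zeta_m/\varepsilon$ | $\psi_+/\varepsilon$ | $\psi_-/\varepsilon$ |
|---|---|---|---|---|---|
| (1,0) | 1/2 | 0.7243 | 0.2852 | 0.446 | |
| (2,0) | 2 | −0.0735 | 0.3002 | 0.422 | |
| (3,0) | 15/2 | −2.88 | 0.98 | 1.24 | |
| (1,1) | 1/2 | 0.7243 | 0.310 | 0.575 | −0.265 |
| (2,1) | 5/4 | 0.32 | 0.261 | 0.426 | −0.066 |
| (3,1) | 5 | −1.614 | 0.386 | 0.542 | 0.077 |

### C. Stability

Since the flow is triangular, its three blocks can be treated separately. The non-zero $\lambda_i$ are stable by strict concavity of $W$. Equation (9) has eigenvalue $-\varepsilon$. It remains to consider the shape $y$.

We use $y$ as the independent variable, and $v(y):=-y'$ as the unknown. Equation (8) becomes

$$
\partial_\tau v=v^2\big[(1-y)v\big]_{yy}+v+f_yv-fv_y,\qquad a=v(1)^2-g.\tag{16}
$$

Call a perturbation *short-ranged* if $\delta v$ is analytic at $y=1$ and vanishes at least as a positive power of $y$ for $y\to0$. We show that *every short-ranged eigenmode has an eigenvalue with* $\operatorname{Re}\omega<0$.

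Each solution of the shooting problem is stationary under Eq. (16). Hence $\chi:=\partial_av$ is a zero mode of the linearized equation. Differentiating Eq. (13) with respect to $a$ shows that the inequalities $\partial_aJ>0$ and $\partial_au<0$, valid near $y=1$, persist as $y$ decreases. It also gives

$$
-\partial_y\ln\partial_aJ\ge-\frac{(1-y)f}{J^2}=o(1/y).
$$

So $\chi$ is positive, and dominates every positive power of $y$ as $y\to0$.

For a short-ranged eigenmode, $\varphi:=\delta v/\chi$ therefore vanishes at $y=0$. It obeys

$$
\omega\varphi=\mathcal L\varphi:=(1-y)v^2\varphi_{yy}+B\,\varphi_y+R\,[\varphi(1)-\varphi].
$$

Here $B$ is real with $B(1)=-3s^2$. The coefficient $R=-2s\,y^2V_y\,\chi(1)/\chi$ is non-negative by log-concavity.

If $\operatorname{Re}\omega\ge0$, then $\mathcal L|\varphi|^2\ge0$. By the strong maximum principle, $|\varphi|^2$ cannot attain its maximum in $(0,1)$ unless it is constant. A maximum at $y=1$, with $|\varphi(1)|^2-|\varphi|^2\simeq b(1-y)^k$ and $b>0$, would give

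$$
\mathcal L|\varphi|^2\simeq-b\,s^2k(k+2)(1-y)^{k-1}<0.
$$

Thus $|\varphi|$ is constant, and hence zero.

### D. 2-loop contributions

Our second main result is the 2-loop flow, derived in the appendix. For the force correlator,

$$
\begin{aligned}
\beta_\Delta={}&\tfrac12\big[(\Delta-\Delta_0)(\Delta'^2+\sigma^2)\big]''-\frac{T_1\sigma}{8}\big[9(\Delta-\Delta_0)\Delta''+\Delta'^2\big]\\
&+(\Delta-\Delta_0)\Delta''\Big[\frac{7(T_1^2-16T_2)}{144}\Delta+\frac{2T_2-17T_1^2}{48}\Delta_0\Big]\\
&-\Delta'^2\Big[\frac{11T_1^2+31T_2}{36}\Delta+\frac{2T_1^2-11T_2}{24}\Delta_0\Big]+\frac{11T_1^3+58T_1T_2+72T_3}{576}\,\sigma\Delta^2\\
&+\frac{62T_1^4+89T_1^2T_2+434T_2^2-636T_1T_3-264T_4}{8640}\,\Delta^3\\
&+\frac{19T_1^4+81T_1^2T_2-26T_2^2+20T_1T_3-184T_4}{1728}\,\Delta_0\Delta^2 .
\end{aligned}\tag{17}
$$

Writing $\lambda\equiv\lambda_i$, the corrections to the non-linearity and the elasticity are

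$$
\begin{aligned}
\frac{\beta_i}{\lambda}={}&\frac{5T_1-8\lambda}{72}\sigma^2+\frac{17T_1^2+6T_2-116T_1\lambda+72\lambda^2}{288}\sigma\Delta_0\\
&+\frac{213T_1^3+58T_1T_2-736T_3-(1352T_1^2+504T_2)\lambda+312T_1\lambda^2+5024\lambda^3}{8640}\Delta_0^2,
\end{aligned}\tag{18}
$$

$$
\begin{aligned}
\frac{\gamma_i}{\lambda}={}&\frac54\sigma\Delta_0''+\frac{40\lambda-7T_1}{72}\sigma^2+\frac{64\lambda^2+52T_1\lambda-43T_1^2-16T_2}{144}\sigma\Delta_0\\
&+\frac{176T_3-48T_1^3-8T_1T_2+(77T_1^2+30T_2)\lambda+52T_1\lambda^2-144\lambda^3}{864}\Delta_0^2 .
\end{aligned}\tag{19}
$$

For the $n$-dimensional qKPZ class one sets $T_k=n\lambda^k$.

### E. Solution of the flow equations

#### 1. Scheme

We expand $\lambda_i$, $g$, $a$ and $s$ in $\zeta_m$, for example $a\to a+\zeta_m\delta a$. With the 2-loop terms evaluated on $\Delta=y$, the fixed-point conditions read

$$
\big(1+\tfrac23\lambda_i^2\big)\delta\lambda_i-\tfrac16\lambda_i^2\,\delta T_1=\lambda_i\beta_i,
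$$

$$
\delta a=-\langle\beta_\Delta\rangle-\delta g\,\langle y^2\rangle,\qquad 2s\,\delta s=\delta a+\delta g+\beta_\Delta(0^+).\tag{20}
$$

Here $\langle X\rangle:=\int\Psi X/\int\Psi y$, where $\Psi$ is the polynomially bounded solution of the adjoint equation

$$
(1-y)\Psi''-u\Psi'+(a-1+2gy)\Psi=0.
$$

We also use $y''(0^+)=(a+1+2g)/3$. The exponents follow from Eq. (6) and $\varepsilon=(2+a)\zeta_m+\frac12\sum_i\psi_i$.

These relations are exact at order $\varepsilon^2$. The decimal values we quote are approximate evaluations by hand. For Table II we expanded $V^2$ to fifth order in $\ln y$, and fixed $a$ from the sum rule (11) by Gauss-Laguerre quadrature. For $\Psi$ we took a quadratic polynomial in $y$, orthogonal to the images of $uy'$ and $y(1-y)$ under the linearized stationary equation.

For signature $(2,0)$, a cubic polynomial changes $\langle\beta_\Delta\rangle$ by less than $10^{-3}$. Our values of $a$ reproduce the amplitudes $\mathcal A=\lambda/s=1.2781$ and $1.2479$ obtained numerically in Ref. [7].

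**Table II.** Input to Eq. (20).

| signature | $\delta g$ | $\langle y^2\rangle$ | $\langle\beta_\Delta\rangle$ | $\beta_\Delta(0^+)$ | $\sum_i\gamma_i$ |
|---|---|---|---|---|---|
| (1,0) | 0.761 | 0.545 | 0.171 | 0.516 | −1.268 |
| (2,0) | 3.695 | 0.523 | −1.197 | −5.507 | 3.411 |
| (3,1) | 1.848 | 0.509 | 1.05 | −19.75 | 32.74 |

As in any $\varepsilon$-expansion, the extrapolations below assume that the fixed point persists up to the physical value of $\varepsilon$.

#### 2. $d=1$

Signature $(1,0)$ gives

$$
\zeta_m=0.2852\,\varepsilon+0.0094\,\varepsilon^2+O(\varepsilon^3),\qquad\psi_+=0.4462\,\varepsilon+0.044\,\varepsilon^2+O(\varepsilon^3).\tag{21}
$$

Table III shows these series at $\varepsilon=3$. The 2-loop term reduces the error of $\zeta_m$ from 18% to 10%, and that of $\nu$ from 16% to 2%. It also improves $\tau_{\rm av}$. It does not improve $\zeta$, and it worsens $\zeta_m/\zeta$. The amplitude $\mathcal A=1.278\,(1+0.14\,\varepsilon)$ also moves away from the measured value $1.10(2)$ [2].

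Our 1-loop value of $\zeta$ differs from the $0.6994$ printed in Ref. [7]. The equations of that work give $\psi_+=2\zeta_m/\mathcal A=1.339$, hence $\zeta=0.512$ and $z=0.933$. The printed $\zeta$ and $z$ are recovered if $\psi_+/\varepsilon$ is used in place of $\psi_+$.

#### 3. $d=2$

Signature $(2,0)$ gives

$$
\zeta_m=0.3002\,\varepsilon+0.0066\,\varepsilon^2+O(\varepsilon^3),\qquad\psi_+=0.4216\,\varepsilon+0.053\,\varepsilon^2+O(\varepsilon^3).\tag{22}
$$

At $\varepsilon=2$ the correction to $\zeta_m$ is 4%, and the result lies between the two simulated values. Our first-order numbers again differ from those printed in Ref. [7], which are $\zeta_m=0.6051$ and $\zeta=0.4941$.

**Table III.** The series (21) and (22), summed directly and inserted into Eqs. (2) and (3). Reference values are from Refs. [2,7]. In $d=1$ they come from directed percolation. In $d=2$ they come from anharmonic depinning and the Tang-Leschhorn automaton, respectively.

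| | $d$ | 1 loop | 2 loops | reference |
|---|---|---|---|---|
| $\zeta_m$ | 1 | 0.855 | 0.94 | 1.046 |
| $\zeta_m/\zeta$ | 1 | 1.669 | 1.87 | 1.654 |
| $\zeta$ | 1 | 0.512 | 0.50 | 0.633 |
| $\nu$ | 1 | 1.459 | 1.76 | 1.734 |
| $\tau_{\rm av}$ | 1 | 1.208 | 1.29 | 1.259 |
| $\zeta_m$ | 2 | 0.600 | 0.63 | 0.61(2), 0.70(3) |
| $\zeta$ | 2 | 0.422 | 0.41 | 0.48(2), 0.47(3) |

#### 4. $d=3$

For signature $(3,0)$ the terms in $D$ nearly cancel. This produces the value $\zeta_m=0.98$ that was rejected in Ref. [7].

A second route is to give the additional $1-\varepsilon$ directions a negative non-linearity. They disappear at $\varepsilon=1$, leaving three-dimensional qKPZ. The first order is then signature $(3,1)$. It yields $\zeta_m=0.39$ and $\zeta=0.30$ with no adjustable parameter, while simulations give $0.34(3)$ and $0.27(3)$ [7].

At the next order, including the variation of $n_-=1-\varepsilon$, we find $\zeta_m=0.386\,\varepsilon+0.32\,\varepsilon^2$. The two terms are comparable, so the first-order agreement may be accidental. A reliable estimate in $d=3$ needs higher orders.

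### F. Cole-Hopf transformation and other checks

Equations (17)–(19) pass four checks.

(i) For $\lambda_i=0$ they reduce to the 2-loop qEW equation [4], including its anomalous term.

(ii) For $n$ equal couplings and arbitrary $n$, the double poles equal those obtained by iterating the 1-loop corrections, as renormalizability requires.

(iii) The $\lambda$-dependent terms multiplying $\Delta''$ come from three different classes of diagrams. They combine into multiples of $\Delta-\Delta_0$.

(iv) If all $\lambda_i=1$, the Cole-Hopf transformation $Z=\mathrm e^u$ removes the KPZ vertex [6], and the poles can be computed independently with a mass for $Z$. In the notation of the appendix, a disorder factor $Z^{1+p}$ then contributes $1+p$ for one incoming line and $(1+p)p$ for two. Only scalar integrals occur, and the residues are

$$
r_{\lambda/c}=0,\qquad r_c=-\tfrac52\big(\Delta_0^2+2\sigma\Delta_0-\sigma\Delta_0''\big),
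$$

$$
\begin{aligned}
r_\Delta={}&(4-\partial_u^2)(\Delta^3-\Delta\Delta'^2)+\sigma\big[(12-5\partial_u^2)\Delta^2+8\Delta'^2\big]\\
&+\Delta_0\big[(12-3\partial_u^2)\Delta^2+(4-\partial_u^2)\Delta'^2\big],
\end{aligned}
$$

up to terms linear in $\Delta(u)$.

In our variables this case is $n=4-\varepsilon$, and the $\varepsilon$-dependence of $n$ induces a finite reparametrization. Let $A$ be the vector of 1-loop residues for $(\Delta,\ln(\lambda/c),\ln c)$, including its factor $c^{-n/2}$. Let $\dot A:=\partial_nA$, and let a prime denote the derivative with respect to the couplings. Our residues $r$ must then be compared in the form $r+2(\dot A'A-A'\dot A)$ at $n=4$.

All coefficients agree. For example, that of $\Delta^2\Delta''$ is $-\frac{14}3+\frac53=-3$, and that of $\sigma\Delta_0$ in $r_c$ is $-\frac{20}3+\frac53=-5$. The residue $\frac13(\sigma^2-2\sigma\Delta_0-4\Delta_0^2)$ of $\lambda/c$ is cancelled exactly.

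## IV. Physical insights

1. The fixed point of Ref. [7] is not an artifact of the mass. The squared momentum along harmonic directions acts as $m^2$ does, and produces the same coefficients.

2. The absence of a fixed point in Ref. [6] is consistent with its presence in Ref. [7]. The coupling (10) is finite for $n<4$ and diverges at $n=4$.

3. The intermediate models are universality classes in their own right. Consider qKPZ lines coupled by harmonic springs. In $d=2$, Eq. (21) predicts a roughness of $0.40$ along the lines and $0.61$ across them. In $d=3$, where $\varepsilon=1$, it predicts $0.24$ and $0.29$.

4. Signature $(1,1)$ has different roughness exponents in its two directions, as observed in Ref. [12].

## V. Conclusion

We have embedded qKPZ depinning in a family of models with a stable fixed point of order $\varepsilon$, and computed the static exponents to order $\varepsilon^2$. The approximation of Ref. [7] thereby becomes the first term of a systematic expansion.

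The extrapolation to $d=1$ and $d=2$ improves several exponents, but not $\zeta$. In $d=3$ two orders are not enough. The dynamic exponent at two loops, and the isotropic model in $d\ge4$, remain open.

## Appendix: Field-theory details

We rescale the coordinates so that $c_i=1$, and set $\mu_i:=2\lambda_i$. Two-loop diagrams carry momenta $k_1+k_2+k_3=0$. Define, together with cyclic permutations,

$$
C_1=\frac1{k_1^2+m^2},\qquad K_1=-\sum_i\mu_ik_{2i}k_{3i},\qquad X_1=K_2+K_3,\qquad e_1=X_1C_1.
$$

A KPZ vertex gives $K_1$ when $k_2$ and $k_3$ enter it, and $X_1$ when $\pm k_1$ enter it.

### 1. Useful momentum integrals

In any dimension,

$$
\int_kk_i^2C^3=\tfrac14I_1,\qquad\int_kk_i^2k_j^2C^4=\tfrac1{24}(1+2\delta_{ij})I_1.\tag{A1}
$$

In units where $\varepsilon I_1=1$, the 1-loop terms are thus pure poles, and their products have no simple pole. A 2-loop term

$$
\frac{r_2}{2\varepsilon^2}+\frac r{4\varepsilon}
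$$

therefore contributes $r/2$ to the flow.

Introduce Schwinger parameters $\alpha_j$, and $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. The Gaussian average over momenta gives

$$
\big\langle\mathrm e^{\sum_jt_jK_j}\big\rangle=\prod_i\big(1-\mu_iL-\mu_i^2H\big)^{-1/2},\tag{A2}
$$

$$
L=\frac1U\sum_jt_j\alpha_j,\qquad H=\frac1{2U}\sum_{j,k}\big(\delta_{jk}-\tfrac12\big)t_jt_k.
$$

A product of $l$ factors $K$ is hence a sum over partial pairings. An unpaired $K_j$ gives $\alpha_j/U$, and a pair $K_jK_k$ gives $(\delta_{jk}-\frac12)/U$. A term with $q$ pairs has weight $N_{lq}$, obtained by applying $\partial_L^{\,l-2q}\partial_H^{\,q}$ to (A2) at $L=H=0$:

$$
\begin{gathered}
N_{10}=T_1,\qquad N_{20}=T_1^2+2T_2,\qquad N_{21}=2T_2,\\
N_{30}=T_1^3+6T_1T_2+8T_3,\qquad N_{31}=2T_1T_2+4T_3,\\
N_{40}=T_1^4+12T_1^2T_2+12T_2^2+32T_1T_3+48T_4,\\
N_{41}=2T_1^2T_2+4T_2^2+8T_1T_3+16T_4,\qquad N_{42}=4T_2^2+8T_4.
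\end{gathered}
$$

The corrections to $c_i$ and $\lambda_i$ contain one more bilinear, built from the $i$-th components alone and without the factor $\mu_i$. It raises the power of the $i$-th factor in (A2) from $1/2$ to $3/2$. The weight is then $\frac12N'$ if this bilinear is unpaired, and $\frac12\mu_iN'$ if it is paired. Here $N'$ is the weight of the remaining factors, with $T_k\to T_k+2\lambda_i^k$.

Each propagator power $C_j^{a}$ supplies a factor $1/(a-1)!$. What remains are the integrals

$$
S(b)=\frac1{(4\pi)^d}\int\prod_j\mathrm d\alpha_j\,\alpha_j^{b_j-1}\mathrm e^{-m^2\alpha_j}\;U^{(\varepsilon-|b|)/2},\qquad|b|=b_1+b_2+b_3.
$$

Substitute $\theta_1=\alpha_2\alpha_3/U$ and its permutations, and integrate over $U$. Up to finite terms,

$$
S(b)=\frac1{4\varepsilon}\int_{\sum\theta_j=1}\prod_j\theta_j^{|b|/2-1-b_j}\left[\frac{\theta_1\theta_2\theta_3}{(\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1)^2}\right]^{\varepsilon/2}.
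$$

For a monomial $\theta_1^j\theta_2^k\theta_3^l$ with non-negative exponents, $r_2=0$ and $r=j!\,k!\,l!/(j+k+l+2)!$.

For $\theta_2^k\theta_3^l/\theta_1$, put $\theta_2=(1-\theta_1)t$. Near $\theta_1=0$ the bracket reduces to $\theta_1/[t(1-t)]$, and the integral factorizes. With harmonic numbers $H_k$,

$$
r_2=\frac{k!\,l!}{(k+l+1)!},\qquad r=r_2\,(H_{k+l+1}-H_k-H_l).
$$

The values needed are:

| $b$ | 211 | 222 | 321 | 332 | 422 | 431 | 433 |
|---|---|---|---|---|---|---|---|
| $r$ | 1 | 1/2 | 1/4 | 1/6 | −1/36 | 1/9 | 1/24 |

| $b$ | 442 | 532 | 541 | 444 | 543 | 633 | 642 |
|---|---|---|---|---|---|---|---|
| $r$ | 1/12 | −5/144 | 1/16 | 1/120 | 1/60 | −43/1800 | −11/400 |

As an example,

$$
\int C_1^3C_2^2C_3K_1K_3=\tfrac12\big[N_{20}S(422)-\tfrac12N_{21}S(321)\big],
$$

which has $r=-N_{20}/72-N_{21}/16$.

### 2. Diagrams for the force

A diagram is a tree of response functions whose disorder insertions are paired. We denote a KPZ vertex by $\mathsf K(\cdot,\cdot)$. We denote a disorder insertion by $\mathsf A(\cdot)$ if lines enter it, and by $\mathsf a$ otherwise. Equal letters are paired.

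The 1-loop force consists of $\mathsf{A(a)}$ and $\mathsf{K(a,a)}$:

$$
f^{(1)}=\sigma\int_kC+\tfrac12\Delta_0\int_kXC^2.\tag{A3}
$$

At two loops we use the mounting property [4]. A time-independent subtree can be attached to either end of a disorder vertex, and the two contributions cancel. We sort the remaining one-particle irreducible diagrams by their number of KPZ vertices.

*No KPZ vertex.* The chain $\mathsf{A(B(a(b)))}$ survives. The tree $\mathsf{A(B(a),b)}$ is odd under the exchange of two time integrations, and vanishes.

*One KPZ vertex.* Terms in $\Delta_0\Delta_0''$ cancel by mounting. Trees in which $\mathsf B$ and $\mathsf b$ both enter $\mathsf K$ directly are odd in time. Apart from $\mathsf{A(B(K(a,b)))}$, three trees remain, all with the same spatial structure:

$$
\mathsf{K(A(b),B(a))},\qquad\mathsf{K(A(B(a)),b)},\qquad\mathsf{K(a,B(A(b)))}.
$$

Let $t_{KA}$, $t_{KB}$, $t_{AB}$ and $t_{BA}$ be the delays along their four lines. Set $\Theta_1=\Theta(t_{KA}-t_{KB}-t_{BA})$ and $\Theta_2=\Theta(t_{KB}-t_{KA}-t_{AB})$. Since $\Theta_1\Theta_2=0$, the three sign factors add up to

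$$
(1-2\Theta_1)(1-2\Theta_2)+(2\Theta_2-1)+(2\Theta_1-1)=-1.
$$

The time integrals thus reduce to static propagators.

*Two KPZ vertices.* Exactly one insertion is differentiated. By mounting, its partner must lie in the subtree entering it. This leaves two diagrams.

*Three KPZ vertices.* There are two binary trees with four leaves.

Altogether there are seven diagrams. With $\mathcal C:=C_1C_2C_3$, they are:

| No. | tree | integrand $E$ |
|---|---|---|
| 1 | $\mathsf{A(B(a(b)))}$ | $-\sigma\Delta_0''\,\mathcal C$ |
| 2 | $\mathsf{A(B(K(a,b)))}$ | $\sigma^2\,\mathcal C\,C_1K_3$ |
| 3 | $\mathsf{K(A(b),B(a))}$ and its two partners | $-\frac12\sigma^2\,\mathcal C\,e_1$ |
| 4 | $\mathsf{A(K(b,K(a,b)))}$ | $\sigma\Delta_0\,\mathcal C\,C_1C_2K_1K_3$ |
| 5 | $\mathsf{K(b,A(K(a,b)))}$ | $\sigma\Delta_0\,\mathcal C\,e_1C_1K_3$ |
| 6 | $\mathsf{K(K(a,b),K(a,b))}$ | $\frac14\Delta_0^2\,\mathcal C^2X_1K_1^2$ |
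| 7 | $\mathsf{K(a,K(b,K(a,b)))}$ | $\Delta_0^2\,\mathcal C\,e_1C_1C_2K_1K_3$ |

### 3. Corrections to $\lambda_i$ and $c_i$

A static background $\bar u(x_i)$ drops out of the disorder vertices. It enters only through a drift $\mu_i(\partial_i\bar u)\partial_i$ on each line. Let $\kappa_e$ be the $i$-th component of the momentum that flows towards the root on line $e$.

For a uniform tilt, $C_e^{-1}\to C_e^{-1}-\mathrm i\mu_i\kappa_e\partial_i\bar u$. Expanding to second order gives a sum over unordered pairs of lines, including $e=e'$:

$$
\frac{\delta\lambda_i}{\lambda_i}=-2\mu_i\int E\sum_{e\le e'}C_eC_{e'}\kappa_e\kappa_{e'}.\tag{A4}
$$

For $c_i$, we insert the drift once and route its momentum to the root. Let $Q_e$ be the sum of $C_{e'}\kappa_{e'}$ over $e$ and all lines that feed into it. Then

$$
\frac{\delta c_i}{c_i}=\mu_i\int\sum_eQ_e\frac{\partial E}{\partial\kappa_e}.
$$

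The difference of the two corrections is a sum over KPZ vertices, with incoming lines $e,e'$ and factor $K_{ee'}$:

$$
\frac{\delta\lambda_i}{\lambda_i}-\frac{\delta c_i}{c_i}=\mu_i\int E\sum_{\mathsf K}\left[\mu_i\frac{Q_e\kappa_{e'}+Q_{e'}\kappa_e}{K_{ee'}}-2Q_eQ_{e'}\right].\tag{A5}
$$

Applied to (A3), these formulas and (A1) give the 1-loop terms of Eqs. (5) and (6). The correction to $\eta$ is that of Ref. [7], with $\lambda k^2\to\sum_i\lambda_ik_i^2$.

The residues $r$ of the seven 2-loop diagrams are listed below, with $\mu\equiv\mu_i$. Each entry is to be multiplied by $\lambda_i$ and by its disorder factor, $\sigma\Delta_0''$, $\sigma^2$, $\sigma\Delta_0$ or $\Delta_0^2$.

| No. | Eq. (A4) | Eq. (A5) |
|---|---|---|
| 1 | $\frac52$ | $0$ |
| 2 | $-\frac56N'_{10}+\frac54\mu$ | $\frac16N'_{10}-\frac12\mu$ |
| 3 | $\frac79N'_{10}-\frac34\mu$ | $-\frac1{36}N'_{10}+\frac14\mu$ |
| 4 | $-\frac{13}{72}N'_{20}+\frac7{18}N'_{21}+\frac5{18}\mu N'_{10}$ | $\frac1{12}N'_{20}-\frac7{72}N'_{21}-\frac{29}{72}\mu N'_{10}+\frac12\mu^2$ |
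| 5 | $-\frac{43}{144}N'_{20}+\frac{23}{36}\mu N'_{10}$ | $\frac5{144}N'_{20}-\frac{17}{72}\mu N'_{10}+\frac18\mu^2$ |
| 6 | $-\frac{29}{4320}N'_{30}+\frac{13}{864}N'_{31}+\frac{\mu}{432}(N'_{20}+N'_{21})$ | $\frac{101}{4320}N'_{30}-\frac{31}{864}N'_{31}-\frac{113}{864}\mu N'_{20}+\frac{35}{432}\mu N'_{21}+\frac{17}{144}\mu^2N'_{10}$ |
| 7 | $-\frac{119}{2160}N'_{30}+\frac{145}{864}N'_{31}+\frac{25}{216}\mu N'_{20}-\frac7{54}\mu N'_{21}$ | $\frac7{270}N'_{30}-\frac{91}{864}N'_{31}-\frac{25}{144}\mu N'_{20}+\frac3{16}\mu N'_{21}+\frac{17}{48}\mu^2N'_{10}$ |

Half the sum of the last column is $\beta_i$, Eq. (18). Half the difference of the two column sums is $\gamma_i$, Eq. (19).

### 4. Corrections to $\Delta(u)$

These diagrams consist of two trees. Call a disorder vertex a *cross vertex* if it joins them. Let $p_j$ denote $\partial_u$ acting on the $j$-th cross vertex. It appears as $p_j$ in one tree and as $-p_j$ in the other, so only even total powers survive.

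The tree with two insertions is $C(p+p'+XC)$. The 1-loop correction is therefore

$$
\tfrac12\int_kC^2\big[X^2C^2-(p+p')^2\big]\Delta\Delta+I_1\Delta_0\Delta'',
$$

which gives Eq. (4). At two loops there are three classes. We drop products of 1-loop integrals, which have $r=0$.

**Three cross vertices.** The sum of all trees with three insertions is

$$
\mathcal V(p)=\sum_{\rm cyc}C_2C_3\big[p_1(p_1+p_2+p_3+C_1K_1+e_2+e_3)+e_1C_1K_1\big].
$$

The correction is $\frac16\int\mathcal V(p)\mathcal V(-p)\,\Delta\Delta\Delta$. Its residue is

$$
\begin{aligned}
r_{\rm I}={}&(\Delta\Delta'^2)''+\Big(\frac{7N_{20}}{72}-\frac{7N_{21}}8\Big)\Delta^2\Delta''-\Big(\frac{11N_{20}}{18}+\frac{N_{21}}4\Big)\Delta\Delta'^2\\
&+\Big(\frac{31N_{40}}{2160}-\frac{131N_{41}}{1728}+\frac{25N_{42}}{432}\Big)\Delta^3.
\end{aligned}
$$

**Two cross vertices.** Treat the disorder $F$ belonging to the cross vertices as a background. The 1-loop force is then

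$$
\sigma G(x,x)+\Delta_0\int_{x'}\Big\{\tfrac12F''\,G(x,x')^2+\sum_i\lambda_i\big[\partial_iG(x,x')\big]^2\Big\},
$$

where $G^{-1}=m^2-\nabla^2-F'-\sum_i\mu_i(\partial_iu)\partial_i$. We need its second-order term in $F$, and its first-order term followed by one tree vertex. Contracting with the other tree gives the even part of

$$
\begin{aligned}
2\int\mathcal C\,&(e_1-p-p')(p+C_1K_3)\Big\{\sigma\big[(C_1+C_2)p'+C_1(e_1+C_2K_2)\big]\\
&+\Delta_0C_2\big[p'^2+p'(C_1K_1+e_2+\tfrac12e_3)+C_1(e_1K_1+e_2K_2+\tfrac12e_3K_3)\big]\Big\}\Delta\Delta.
\end{aligned}
$$

Its residue is

$$
\begin{aligned}
r_{\rm II}={}&-\Delta_0(\Delta'^2)''-\frac{N_{10}}4\sigma\,(9\Delta\Delta''+\Delta'^2)+\Big(\frac{11N_{30}}{288}-\frac{N_{31}}{72}\Big)\sigma\Delta^2\\
&+\Big(\frac{13N_{21}}8-\frac{29N_{20}}{36}\Big)\Delta_0\Delta\Delta''+\Big(\frac{5N_{21}}8-\frac{N_{20}}6\Big)\Delta_0\Delta'^2\\
&+\Big(\frac{19N_{40}}{864}-\frac{49N_{41}}{576}+\frac{5N_{42}}{432}\Big)\Delta_0\Delta^2.
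\end{aligned}
$$

**One cross vertex.** Without derivatives on this vertex the diagram is reducible. With four derivatives, or with one from each tree, it factorizes. With two derivatives from the same tree, the cross vertex acts as a KPZ vertex whose factor is $\Delta''(u)$.

We therefore replace one KPZ factor in diagrams 2–7 by $\Delta''(u)$, in all possible ways, and multiply by two for the choice of tree:

$$
r_{\rm III}=\Big[\sigma^2+\frac{9N_{10}}4\sigma\Delta_0+\Big(\frac{17N_{20}}{24}-\frac{3N_{21}}4\Big)\Delta_0^2\Big]\Delta''.
$$

Equation (17) is $\frac12(r_{\rm I}+r_{\rm II}+r_{\rm III})$.
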